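\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Trees and cycles]{Trees and cycles: a short proof of the
Douglass--Pfeiffer--R\"ohrle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglass, Pfeiffer and R\"ohrle showed that the natural summands of the group
algebra and of the Orlik--Solomon algebra of $S_n$ are induced from linear
characters of centralizers. They extended this to the summands of type $A$ in
any finite Coxeter group. We deduce all of these statements from one
telescoping identity, which writes a tree as a linear combination of cycles,
and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

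\subsection{Notation}\label{notation}
Let $(W,S)$ be a finite Coxeter system acting on a Euclidean space $V$, with
unit roots $\Phi$, positive roots $\Phi^+$ and simple roots $\Delta$. Write
$\Delta_J$ for the simple roots indexed by $J\subseteq S$, and
$W_J=\langle J\rangle$.

A \emph{flat} $X$ is an intersection of reflecting hyperplanes, and its
\emph{rank} is its codimension. We use three textbook facts. The fixed space
$\Fix(c)$ of any $c\in W$ is a flat. The pointwise stabilizer $W_X$ is the
reflection group with root system $\Phi_X=\Phi\cap X^\perp$. The simple systems
of the various $\Phi_X$ are exactly the sets $w\Delta_J$ with $w\in W$.

A \emph{shape} $\lambda$ is a $W$-orbit of flats. The shape of $J$ is the orbit
of $\Delta_J^\perp$. The sets $C_\lambda=\{c\in W:\Fix(c)\in\lambda\}$
partition $W$. Two modules are attached to each shape.

\medskip\noindent\emph{The module $E_\lambda$.}
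Let $x_J\in\C W$ be the sum of all $g$ with $g\Delta_J\subseteq\Phi^+$. Define
elements $e_J$ by $x_K=\sum_{J\subseteq K}a_{JK}e_J$, where $a_{JK}$ counts the
$g$ with $g\Delta_K\subseteq\Phi^+$ and $g\Delta_J\subseteq\Delta$. Thus
\begin{equation}\label{tri}
e_J=a_{JJ}^{-1}x_J+(\text{a linear combination of the }x_L,\ L\subsetneq J),
\qquad a_{JJ}>0.
\end{equation}
Let $e_\lambda$ be the sum of the $e_J$ with $J$ of shape $\lambda$. By
\cite[\S7]{BBHT},
\begin{equation}\label{idem}
\text{the $e_\lambda$ are orthogonal idempotents with sum $1$, and
$e_\lambda e_J=e_J$ for $J$ of shape $\lambda$.}
\end{equation}
Put $E_\lambda=e_\lambda\C W$, so that $\C W=\bigoplus_\lambda E_\lambda$. We
regard right ideals as left modules through $w\cdot f=fw^{-1}$. This does not
change the character of $E_\lambda$, because $e_\lambda$ has real coefficients.

\medskip\noindent\emph{The module $A_\lambda$.}
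Regard roots as linear forms on $V\otimes\C$, and let $M$ be the complement of
their kernels. By theorems of Brieskorn and Orlik--Solomon
\cite[Chs.~3, 5, 6]{OT}, the Orlik--Solomon algebra $A\cong H^*(M;\C)$ is the
algebra of differential forms generated by the $d\alpha/\alpha$. Moreover
$\dim A=|W|$ and $A=\bigoplus_XA_X$. Here $A_X$ is spanned by the forms
$\bigwedge_{\beta\in B}d\beta/\beta$, where $B\subseteq\Phi$ runs over the
bases of $X^\perp$. Put $A_\lambda=\bigoplus_{X\in\lambda}A_X$.

\subsection{The theorem}
A flat $X$, or its shape $\lambda$, is \emph{of type $A$} if all irreducible
components of $\Phi_X$ are. Then $W_X\cong S_{n_1}\times\dots\times S_{n_m}$
with all $n_r\ge2$. The elements with fixed space $X$ are the products
$c=c_1\cdots c_m$ of $n_r$-cycles $c_r\in S_{n_r}$, so $C_\lambda$ is a single
conjugacy class.

Let $\epsilon$ be the sign character, and put $\delta_c(z)=\det(z|_{\Fix(c)})$
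for $z\in Z_W(c)$. For each $n$ fix a primitive $n$th root of unity $\zeta_n$.

\begin{theorem}[{\cite[Theorems 6.3 and 7.1]{DPR}}]
Let $\lambda$ be a shape of type $A$ and let $c\in C_\lambda$. There is a
linear character $\varphi_c$ of $Z_W(c)$, with $\varphi_c(c_r)=\zeta_{n_r}^{-1}$
for all $r$, such that
\[
E_\lambda\cong\Ind_{Z_W(c)}^W\varphi_c
\qquad\text{and}\qquad
A_\lambda\cong\Ind_{Z_W(c)}^W(\epsilon\,\delta_c\,\varphi_c).
\]
For $W=S_n$ this applies to every shape. Hence, with $c$ running over
conjugacy class representatives,
\[
\C S_n\cong\bigoplus_c\Ind_{Z_W(c)}^W\varphi_c,\qquad
H^p(M;\C)\cong\bigoplus_{\rk\Fix(c)=p}
\Ind_{Z_W(c)}^W(\epsilon\,\delta_c\,\varphi_c).
\]
\end{theorem}

\subsection{Earlier proofs}
For $W=S_n$, the statement about $A_\lambda$ is due to Stanley \cite{St} in top
degree and to Lehrer and Solomon \cite{LS} in general. The statement about
$E_\lambda$ can be assembled from two results on free Lie algebras. One is
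Klyachko's theorem on the Lie representation \cite{Kl}. The other identifies
$E_\lambda$ with a Poincar\'e--Birkhoff--Witt component; see \cite{GR,BBG,Re}.

Douglass, Pfeiffer and R\"ohrle \cite{DPR} quote \cite{LS} for $A_\lambda$ and
run a parallel argument for $E_\lambda$. They first show that $E_\lambda$ is
induced from a parabolic normalizer. They then treat the $n$-cycle by a
factorization in $\C S_n$, and pass to general partitions. For other groups $W$
they compute with generators of complements in normalizers and centralizers.

Later Brauner \cite{Br}, building on work of Saliola and Aguiar--Mahajan,
identified $E_\lambda$ for every $W$ with a summand of the graded
Varchenko--Gelfand ring and with twisted Whitney homology. This reduces either
half of the theorem to the other, but one half must still be proved.

\subsection{What is new}
The theorem is known; the contribution is the proof. Its core is
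Lemma~\ref{tree}, whose proof expands any tree monomial explicitly in
eigenvectors of $n$-cycles. The lemma holds in any commutative algebra with a
three-term relation, so it proves both halves at once. It shows that
$E_\lambda$ and $A_\lambda$ are quotients of the stated induced modules. For
$S_n$, the class equation then finishes the proof.

We need no free Lie algebras, poset homology, character formulas,
factorizations in $\C S_n$, or structure theory of normalizers and
centralizers. For $S_n$ we quote only the background in \S\ref{notation}, and we
do not even need the dimensions of the individual summands. For other $W$ we
also quote Solomon's homomorphism, to compute one dimension.

The ingredients have antecedents. The eigenvectors are commutative versions of
the cyclic averages in \cite{LS}. Identity \eqref{telescope} is a generating
function for sums of the kind studied by Greene \cite{Gr} and in \cite{BFLR},
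and its insertion step appears in \cite{ER}. The exponent in our weights is the
Bj\"orner--Wachs major index of a labelled tree \cite{BW}. For a path, its
behaviour under rotation is the idea behind Klyachko's idempotent \cite{Kl}. The
filtration in \S\ref{heaviside} is that of Varchenko and Gelfand \cite{VG}; we
prove directly the part of Brauner's comparison that we need. To my knowledge,
the resulting proof is new.

\section{Every tree is a combination of cycles}

Let $I$ be a set of $n$ letters and put $\zeta=\zeta_n$. Let $y_{ij}$, for
$i\ne j$ in $I$, be elements of a commutative $\C$-algebra such that
\begin{equation}\label{arnold}
y_{ji}=-y_{ij},\qquad
y_{ib}\,y_{bj}=y_{ij}\,(y_{ib}+y_{bj})\quad(i,b,j\text{ distinct}).
\end{equation}
For an ordering $u=u_1\dots u_n$ of $I$, define
\[
y_u=y_{u_1u_2}\,y_{u_2u_3}\cdots y_{u_{n-1}u_n},\qquad
\rho u=u_2\dots u_nu_1,\qquad
\eta(u)=\sum_{k=0}^{n-1}\zeta^k\,y_{\rho^ku}.
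\]

\begin{lemma}\label{tree}
For any tree with vertex set $I$, the product of the $y_{ij}$ over its
(arbitrarily oriented) edges is a linear combination of the $\eta(u)$.
\end{lemma}

\begin{proof}
Root the tree. For each non-root vertex $b$, let $b'$ be its parent and let
$q_b$ be a scalar. Let $q(u)$ be the product of the $q_b$ over those $b$ that
stand to the left of $b'$ in $u$. We claim that
\begin{equation}\label{telescope}
\sum_u q(u)\,y_u=\prod_b(1-q_b)\,y_{b'b}.
\end{equation}

This is trivial for $n=1$. For $n>1$, take a vertex $b$ with no children and an
ordering $v=v_1\dots v_{n-1}$ of the other letters. Put $t_k=y_{v_kb}$ for
$0<k<n$, and $t_0=t_n=0$. By \eqref{arnold}, inserting $b$ after the first $k$
letters of $v$ multiplies $y_v$ by $t_k-t_{k+1}$. These factors telescope. Their
sum is $y_{b'b}$ over the positions to the right of $b'$, and $-y_{b'b}$ over
the positions to its left. So the $n$ insertions contribute
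$(1-q_b)\,y_{b'b}\cdot q(v)\,y_v$, and \eqref{telescope} follows by induction.

Now let $h_b$ be the number of descendants of $b$, including $b$, and take
$q_b=\zeta^{-h_b}$. Since $0<h_b<n$, no factor $1-q_b$ vanishes. Moving the
first letter $i$ of $u$ to the end carries it past its parent and all its
children. If $i$ is not the root, this multiplies $q(u)$ by
\[
q_i^{-1}\prod_{b\,:\,b'=i}q_b=\zeta^{h_i}\,\zeta^{-(h_i-1)}=\zeta .
\]
If $i$ is the root, the factor is $\zeta^{-(n-1)}=\zeta$ as well. Thus
$q(\rho u)=\zeta\,q(u)$. The left side of \eqref{telescope} is therefore
$\sum q(u)\,\eta(u)$, summed over one $u$ from each rotation class.
\end{proof}

For example, the path $1-2-3$ rooted at $1$ gives
$3\,y_{12}y_{23}=\eta(123)+\zeta^{-1}\eta(132)$.

\section{The character $\varphi_c$}

Let $P=\C[y_\alpha:\alpha\in\Phi]/(y_\alpha+y_{-\alpha})$. This is a polynomial
ring, and $W$ acts on it by $wy_\alpha=y_{w\alpha}$. For $B\subseteq\Phi$ put
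$y_B=\prod_{\beta\in B}y_\beta$.

Let $X=\Fix(c)$ be of type $A$. Identify each component of $\Phi_X$ with a set
of roots $\alpha_{ij}=(\xi_i-\xi_j)/\sqrt2$, where the $\xi_i$ are orthonormal,
and put $y_{ij}=y_{\alpha_{ij}}$. Write each $c_r$ in cycle notation as
$(u^{(r)})$, and set
\[
\eta_c=\eta(u^{(1)})\cdots\eta(u^{(m)})\in P .
\]
This is nonzero: each factor is $2y_{u_1u_2}$ if $n_r=2$, and has $n_r$ distinct
monomials otherwise.

\begin{lemma}\label{line}
The line $\C\eta_c$ depends only on $c$, and
$w(\C\eta_c)=\C\eta_{wcw^{-1}}$ for all $w\in W$.
\end{lemma}

\begin{proof}
For $W=S_n$ with its standard coordinates, this is clear from
$\eta(\rho u)=\zeta^{-1}\eta(u)$. In general we describe each factor without
coordinates. Suppose that $c$ acts on a component as $(u_1\dots u_n)$, and put
$\beta=\alpha_{u_nu_1}$. Then
\begin{equation}\label{intrinsic}
\eta(u)=\sum_{k\in\mathbb Z/n}\zeta_n^k\prod_{j\in\mathbb Z/n,\ j\ne k}
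y_{c^j\beta}.
\end{equation}
Replacing $\beta$ by $c\beta$ or by $-\beta$ multiplies the right side by
$\zeta_n^{-1}$ or by $(-1)^{n-1}$, respectively. Also
$\langle\alpha_{ij},c\alpha_{ij}\rangle\neq0$ exactly when $j=c(i)$ or
$i=c(j)$, that is, when $\alpha_{ij}$ is one of the roots $\pm c^k\beta$. So, up
to a nonzero scalar, the factor is given by \eqref{intrinsic} for \emph{any}
root $\beta$ of the component with $\langle\beta,c\beta\rangle\ne0$. This
description involves no choices and is compatible with conjugation.
\end{proof}

In particular $Z_W(c)$ preserves $\C\eta_c$. We \emph{define} $\varphi_c$ by
\[
z\,\eta_c=\varphi_c(z)\,\eta_c\qquad(z\in Z_W(c)).
\]
Since $c_r$ rotates $u^{(r)}$, we have $\varphi_c(c_r)=\zeta_{n_r}^{-1}$. For
$W=S_n$, an element that permutes the words $u^{(r)}$ letter by letter fixes
$\eta_c$. So for $\zeta_k=e^{2\pi i/k}$ we recover exactly the character of
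\cite[\S6]{DPR}.

Call a $W$-equivariant homomorphism from $P$ to a commutative $\C$-algebra $R$
a \emph{realization} if, in $R$,
\begin{equation}\label{three}
y_\alpha y_\beta=y_{\alpha+\beta}\,(y_\alpha+y_\beta)
\qquad\text{whenever }\alpha,\ \beta,\ \alpha+\beta\in\Phi .
\end{equation}

\begin{lemma}\label{span}
Let $X$ be of type $A$. In any realization, the following three families span
the same subspace $R_X$:
\begin{enumerate}
\item[(i)] the $\eta_c$ with $\Fix(c)=X$;
\item[(ii)] the $y_B$ with $B$ a simple system of $\Phi_X$;
\item[(iii)] the $y_B$ with $B\subseteq\Phi$ a basis of $X^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots $\alpha_{u_1u_2},\dots,\alpha_{u_{n-1}u_n}$ form a simple system of
their component, so (i) lies in the span of (ii). Family (ii) is part of (iii).
A basis $B\subseteq\Phi$ of $X^\perp$ consists of a spanning tree in each
component, and \eqref{three} gives \eqref{arnold}. Applying Lemma~\ref{tree} to
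each component puts (iii) in the span of (i).
\end{proof}

\section{Proof of the theorem}

Let $\lambda$ be of type $A$ and of rank $p$. Let $c\in C_\lambda$ and
$X=\Fix(c)$. Recall that if a $W$-module is generated by a vector on which
$Z_W(c)$ acts by a linear character $\psi$, then it is a quotient of
$\Ind_{Z_W(c)}^W\psi$.

\subsection{Fractions}
The assignment $y_\alpha\mapsto1/\alpha$ is a realization in the field of
rational functions on $V\otimes\C$. For $Y\in\lambda$, choose a basis
$\beta_1,\dots,\beta_p$ of $Y^\perp$ and put
$\omega_Y=d\beta_1\wedge\dots\wedge d\beta_p$. Another basis changes
$\omega_Y$ by a nonzero scalar, so $A_Y=R_Y\,\omega_Y$. By Lemmas~\ref{line}
and~\ref{span}, the form $\eta_c\,\omega_X$ generates $A_\lambda$.

An element $z\in Z_W(c)$ multiplies $\omega_X$ by $\det(z|_{X^\perp})$. This
equals $\epsilon(z)\delta_c(z)$, since $\delta_c(z)=\pm1$. Hence there is a
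surjection
\begin{equation}\label{surjA}
\Ind_{Z_W(c)}^W(\epsilon\,\delta_c\,\varphi_c)\twoheadrightarrow A_\lambda .
\end{equation}

\subsection{Step functions}\label{heaviside}
View $\C W$ as the space of functions on $W$, so that $(w\cdot f)(g)=f(gw)$. Let
$H_\alpha(g)$ be $1$ if $g\alpha\in\Phi^+$ and $0$ otherwise. Then
$w\cdot H_\alpha=H_{w\alpha}$. With pointwise operations,
\[
x_J=\prod_{\alpha\in\Delta_J}H_\alpha,\qquad
H_\alpha+H_{-\alpha}=1,\qquad
H_\alpha H_\beta+H_{\alpha+\beta}=H_{\alpha+\beta}\,(H_\alpha+H_\beta).
\]
In the last identity $\alpha+\beta$ is a root. Both sides equal $2$, $0$ or
$H_{\alpha+\beta}(g)$, according as $g\alpha$ and $g\beta$ are both positive,
both negative, or of opposite signs.

Let $F_k$ be the span of the pointwise products of at most $k$ of the
$H_\alpha$, with $F_{-1}=0$. The identities show that
$y_\alpha\mapsto H_\alpha+F_0$ is a realization in the graded ring
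$R=\bigoplus_kF_k/F_{k-1}$. We claim that
\begin{equation}\label{filt}
F_k=\sum_{|J|\le k}x_J\,\C W=\sum_{|J|\le k}e_J\,\C W
=\bigoplus_{\rk\mu\le k}E_\mu .
\end{equation}

The last two equalities follow from \eqref{tri} and \eqref{idem}. In the first,
the inclusion $\supseteq$ is clear. Conversely, any $k$ or fewer roots lie in
some $\Phi_Y$ with $\rk Y\le k$. The value at $g$ of the product of their step
functions depends only on the positive system $g^{-1}\Phi^+\cap\Phi_Y$ of
$\Phi_Y$. So this product is a sum of indicator functions
$\prod_{\beta\in B}H_\beta$, with $B$ a simple system of $\Phi_Y$. Writing
$B=w\Delta_J$, such a function is $w\cdot x_J$ with $|J|\le k$. This proves
\eqref{filt}.

By \eqref{filt}, $E_\lambda$ embeds in $F_p/F_{p-1}$. By \eqref{idem} it is
generated by the $e_J$ with $J$ of shape $\lambda$, and by \eqref{tri} these map
to nonzero multiples of the $y_{\Delta_J}$. Its image is therefore
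$\sum_{Y\in\lambda}R_Y$. By Lemmas~\ref{line} and~\ref{span}, this module is
generated by $\eta_c$. Hence there is a surjection
\begin{equation}\label{surjE}
\Ind_{Z_W(c)}^W\varphi_c\twoheadrightarrow E_\lambda .
\end{equation}

\subsection{Counting, for symmetric groups}\label{count}
The induced modules in \eqref{surjA} and \eqref{surjE} have dimension
$|C_\lambda|$. If $\Phi$ itself has all components of type $A$, then every shape
is of type $A$, and
\[
\sum_\lambda|C_\lambda|=|W|=\sum_\lambda\dim A_\lambda
=\sum_\lambda\dim E_\lambda .
\]
So all the surjections are isomorphisms. This proves the theorem for symmetric
groups and their products.

\subsection{Counting, in general}
For arbitrary $W$ it remains to check that
$\dim A_\lambda=\dim E_\lambda=|C_\lambda|$. Both equalities are known (the one
for $E_\lambda$ is \cite[Theorem 7.15]{BBHT}), and the proofs are short.

For $Y\in\lambda$, the space of forms $A_Y$ is the same for $W$ as for $W_Y$,
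and $\{Y\}$ is a shape of $W_Y$. By \S\ref{count} applied to $W_Y$, its
dimension is the number of elements with fixed space $Y$. Summing over $Y$ gives
$\dim A_\lambda=|C_\lambda|$.

Solomon \cite{So} proved that the $x_J$ form a basis of a subalgebra of $\C W$,
and that $\theta(x_J)=\Ind_{W_J}^W1$ defines a homomorphism from this subalgebra
to the algebra of class functions. By \eqref{idem}, the $\theta(e_\mu)$ are
$\{0,1\}$-valued functions with sum $1$. An element $g\in C_\mu$ is conjugate
into $W_J$ for every $J$ of shape $\mu$, and into no $W_L$ with $|L|<\rk\mu$. So
$\theta(e_\mu)(g)>0$ by \eqref{tri}. As this holds for every $\mu$, each
$\theta(e_\mu)$ is the indicator function of $C_\mu$.

For $x$ in the subalgebra, left multiplication by $x$ on $\C W$ has trace
$\sum_g\theta(x)(g)$, because both numbers equal $|W|$ when $x=x_J$. Taking
$x=e_\lambda$ gives $\dim E_\lambda=|C_\lambda|$. This completes the proof.
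\qed

\section{Two remarks}

\noindent\emph{A formula for $\varphi_c$.}
Choose a root $\beta_r$ with $\langle\beta_r,c\beta_r\rangle\ne0$ in each
component of $\Phi_X$. Any $z\in Z_W(c)$ satisfies
$z\beta_r=s_r\,c^{k_r}\beta_{\pi(r)}$ for some permutation $\pi$, signs $s_r$
and integers $k_r$. By \eqref{intrinsic},
\[
\varphi_c(z)=\prod_r s_r^{\,n_r-1}\,\zeta_{n_r}^{-k_r}.
\]
This agrees with the values computed on generators in \cite[\S7]{DPR}.

\medskip\noindent\emph{Weighted idempotents.}
We used only \eqref{tri}, \eqref{idem} and the fact that $e_\lambda$ has real
coefficients. So the proof also covers the weighted idempotents
$e_\lambda^\sigma$ of \cite{BBHT,DPR}, with $\sigma(J)e_J^\sigma$ in place of
$e_J$.

\end{document}
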